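\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\efin}{\underline{E}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\covol}{covol}
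\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Virtually cyclic dimension and conical bicombings]{Virtually cyclic and virtually abelian dimension for groups with a conical bicombing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ act properly and coboundedly on a metric space with an equivariant conical bicombing. We prove that $G$ has finite dimensional classifying spaces for the families of virtually cyclic and of virtually abelian subgroups. This applies to every hierarchically hyperbolic group and every Helly group. If $G$ is residually finite, we show that some finite index subgroup $\Gamma$ satisfies the L\"uck--Weiermann inequality $\gdvc(\Gamma)\leq \gd(\Gamma)+1$. The proofs combine a harmonic straightening of periodic flats, a commutator estimate, and a Bredon cohomology computation.
\end{abstract}

\maketitle

\section{Introduction}

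Let $\calF$ be a \emph{family} of subgroups of a group $G$, that is, a nonempty collection which contains all conjugates and all subgroups of its members. A \emph{model for $E_\calF G$} is a $G$-CW-complex in which the fixed set of a subgroup $H$ is contractible for $H\in\calF$ and empty for $H\notin\calF$. We write $\gd_\calF(G)$ for the least dimension of such a model. For $r\geq 0$, let $\calF_r$ consist of the subgroups which are virtually $\Z^s$ for some $s\leq r$. Thus $\calF_0$ and $\calF_1$ are the families of finite and of virtually cyclic subgroups, which appear in the Baum--Connes and Farrell--Jones conjectures. Their dimensions are denoted $\gdfin(G)$ and $\gdvc(G)$.

Two questions go back to L\"uck--Weiermann \cite{LW12} and Lafont \cite{La08}. Is $\gdvc(G)$, or more generally $\gd_{\calF_r}(G)$, finite whenever $\gdfin(G)$ is finite? And for which groups does the inequality
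\begin{equation}\label{LW}
\gdvc(G)\leq \gdfin(G)+1
\end{equation}
hold? The first question is open. The inequality fails in general, by an arbitrarily large amount \cite{DP14}. On the other hand, Joecken, Lafont and S\'anchez Salda\~na \cite{JLS} computed $\gdvc$ for all closed orientable $3$-manifold groups, and found that it never exceeds $4$.

We study both questions under a weak assumption of nonpositive curvature. A \emph{conical bicombing} on a metric space $X$ is a choice of constant speed geodesics $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$ such that
\[
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y').
\]
We call a group $G$ \emph{conical} if it has an isometric action on such a space which preserves the bicombing, is cobounded, and is proper in the sense that $\{g: d(x,gx)\leq s\}$ is finite for all $x$ and $s$. The space need not be locally compact or finite dimensional. Our main result is the following.

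\begin{theorem}\label{main}
Let $\Gamma$ be a subgroup of a conical group. Then the following are all finite:
\begin{enumerate}
\item the virtually cyclic dimension $\gdvc(\Gamma)$;
\item the dimension $\gd_{\calF_r}(\Gamma)$, for every $r\geq 0$;
\item the dimension of $\Gamma$ for the family of all virtually abelian subgroups.
\end{enumerate}
\end{theorem}

The bounds we get in Theorem \ref{main} are not sharp. They become sharp once finitely many conjugacy classes are avoided.

\begin{theorem}\label{sharp}
Let $G$ be a conical group.
\begin{enumerate}
\item There is a finite set $S\subseteq G\setminus\{1\}$ such that $\gdvc(\Gamma)\leq\gdfin(G)+1$ for every subgroup $\Gamma\leq G$ containing no conjugate of an element of $S$.
\item If $G$ is residually finite, then it has a torsion-free subgroup $\Gamma$ of finite index with $\gdvc(\Gamma)\leq \gd(\Gamma)+1$.
\end{enumerate}
\end{theorem}

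Equality holds in (2) for $G=\Z^n$, $n\geq 2$ \cite{LW12}. Many familiar groups are conical, so we obtain the following.

\begin{corollary}\label{examples}
Theorems \ref{main} and \ref{sharp} apply to:
\begin{enumerate}
\item groups acting properly and coboundedly on an injective metric space;
\item hierarchically hyperbolic groups;
\item Helly groups, including Garside groups and Artin groups of type FC;
\item groups acting properly and coboundedly on a $\mathrm{CAT}(0)$ space or a Busemann space.
\end{enumerate}
\end{corollary}

The closest earlier result is L\"uck's theorem that $\gdvc$ is finite for groups acting geometrically on finite dimensional proper $\mathrm{CAT}(0)$ spaces \cite{Lu09}. Degrijse and Petrosyan extended it to certain non-proper actions, and thereby to mapping class groups \cite{DP15}. For the families $\calF_r$, Prytu{\l}a \cite{Pr21} and Huang--Prytu{\l}a \cite{HP20} treat $\mathrm{CAT}(0)$ groups in which commensurators of abelian subgroups are unions of normalizers, a condition that can fail \cite{LM21}. The $\mathrm{CAT}(0)$ arguments rest on the splitting of the minimal set of an abelian subgroup as a product, and on the dimension of the space. Neither is available here: for instance, a cocompact lattice in $\widetilde{\mathrm{PSL}}_2(\R)$ is hierarchically hyperbolic, and its center does not virtually split off.

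Our main tool is a local substitute for this splitting. Given $A\cong\Z^r$, we must control the poset of finite subgroups of $C_\Gamma(A)/A$, uniformly in $A$. To each such subgroup we attach periodic flats, which we make almost harmonic. By a maximum principle, two such flats which are close at one point are close everywhere. Counting short commutators then shows that the two subgroups commute up to bounded index. The barycenters we use are those of \cite{EH99, Na13, De16}, and the square root estimate in the straightening adapts an idea of Descombes and Lang \cite{DL16}. The passage from posets of subgroups to dimension follows Kropholler--Mislin \cite{KM98} and L\"uck \cite{Lu00}. We do not settle the finiteness question for arbitrary groups.

\vskip 10pt

Section \ref{sec-prelim} collects the homological tools, and Section \ref{sec-conical} the basic properties of conical groups. In Section \ref{sec-push-out} we reduce the problem to normalizers of free abelian subgroups. Periodic flats are studied in Section \ref{sec-flats}, and Section \ref{sec-Bredon} turns their properties into a bound on Bredon cohomological dimension. The theorems and the corollary are proved in Section \ref{sec-proofs}.

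\section{Preliminaries}\label{sec-prelim}

\subsection{Geometric and cohomological dimension}
We write $\cd_\calF(G)$ for the Bredon cohomological dimension, and $\efin G$ and $\cdfin(G)$ when $\calF=\calF_0$. A $G$-CW-complex is \emph{proper} if its isotropy groups are finite.

\begin{lemma}\label{basic}
Let $\calF\subseteq\calG$ be families of subgroups of $G$, and let $H\leq G$.
\begin{enumerate}
\item $\gd_{\calF\cap H}(H)\leq\gd_\calF(G)$.
\item $\cd_\calF(G)\leq\gd_\calF(G)\leq\max\{3,\cd_\calF(G)\}$.
\item If $H$ has finite index, then $\gdfin(G)\leq[G:H]\gdfin(H)$.
\item If $\gd_{\calF\cap V}(V)\leq e$ for all $V\in\calG$, then $\gd_\calF(G)\leq\gd_\calG(G)+e$.
\item If $\efin G$ has a $G$-map to a proper $G$-CW-complex of dimension $e$, then $\cdfin(G)\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), restrict the action. Statement (2) is from \cite{LM00}, (3) is \cite[Theorem 2.4]{Lu00}, and (4) is \cite[Proposition 5.1]{LW12}. In (5), the identity of $\efin G$ factors through the complex up to $G$-homotopy.
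\end{proof}

\subsection{Borel cohomology of posets}
For a $W$-space $U$ and a $\Z W$-module $M$, put $H^*_W(U;M)=H^*(EW\times_WU;M)$, and similarly for pairs. We identify a poset with its order complex. If $U$ is a subcomplex of a product $Y\times Z$ and $y$ is an open cell of $Y$, the \emph{fiber} $U_y$ is the subcomplex of $Z$ with $U\cap(y\times Z)=y\times U_y$.

\begin{lemma}\label{fibers}
Let $Y$ and $Z$ be $W$-CW-complexes, and let $U\subseteq Y\times Z$ be an invariant subcomplex.
\begin{enumerate}
\item If every $U_y$ is contractible, then $U\to Y$ induces isomorphisms on $H^*_W(-;M)$.
\item If $H^q_{W_y}(U_y;M)=0$ for all $y$ and all $q>e$, then $H^j_W(U;M)=0$ for $j>\dim Y+e$.
\item If $Y$ is proper and $M$ is free, then $H^j_W(Y;M)=0$ for $j>\dim Y$.
\item Let $P$ be a $W$-poset, and let $p\mapsto Z_p$ be an equivariant, order reversing assignment of contractible subcomplexes covering $Z$. Suppose that $\{p: z\subseteq Z_p\}$ has a largest element for every cell $z$. Then there are $W$-maps $P\leftarrow U'\to Z$ inducing isomorphisms on $H^*_W(-;M)$.
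\end{enumerate}
\end{lemma}

\begin{proof}
The skeleta of $Y$ give a spectral sequence converging to $H^*_W(U;M)$, with $E_1^{pq}=\prod H^q_{W_y}(U_y;M)$, where $y$ runs over the orbits of $p$-cells. This proves (1) and (2). For (3), take $Z$ to be a point, and use that finite groups have no higher cohomology with free coefficients. For (4), let $U'\subseteq P\times Z$ have fiber $Z_{p_j}$ over the simplex $p_0<\dots<p_j$, and apply (1) to both projections.
\end{proof}

For a $W$-poset $P$, let $CP$ be the cone on $P$, which is a point if $P$ is empty. Define
\[
\delta_W(P)=\sup\{j: H^j_W(CP,P;M)\neq0\text{ for some }M\}.
\]

\begin{lemma}\label{delta}
Let $P$ be a $W$-poset.
\begin{enumerate}
\item Suppose that $\gdfin(W)$ and $\dim P$ are finite, and that $P^L$ is contractible for every nontrivial finite subgroup $L\leq W$. Then $\delta_W(P)<\infty$.
\end{enumerate}
Assume in the remaining statements that $\delta_W(P)<\infty$.
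\begin{enumerate}\setcounter{enumi}{1}
\item If $H^j(W;M)=H^j_W(P;M)=0$ for all $j>e$ and all free $M$, then $\delta_W(P)\leq e+1$.
\item If $W'\leq W$ has finite index, then $\delta_{W'}(P)=\delta_W(P)$.
\item If $\widetilde W$ is a central extension of $W$ by $\Z^r$, then $\delta_{\widetilde W}(P)=\delta_W(P)+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be a finite dimensional model for $\efin W$. Let $\Sigma\subseteq Y$ and $\Sigma'\subseteq Y\times P$ consist of the points with nontrivial isotropy. The projection $\Sigma'\to\Sigma$ is a homotopy equivalence on the fixed set of every isotropy group, hence a $W$-homotopy equivalence. So $H^*_W(CP,P;M)$ is computed by the mapping cone of $C_*(Y\times P,\Sigma')\to C_*(Y,\Sigma)$. This is a complex of free modules of finite length.

In the top degree $\delta_W(P)$, cohomology is right exact in $M$, so it is nonzero for some free $M$. Now (2) follows from the exact sequence of the pair. Statement (3) follows from Shapiro's lemma, since a free $\Z W$-module is coinduced from $W'$. For (4), look at the top corner of the spectral sequence $H^p_W(CP,P;H^q(\Z^r;M))\Rightarrow H^{p+q}_{\widetilde W}(CP,P;M)$.
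\end{proof}

These numbers determine the Bredon dimension up to one.

\begin{lemma}\label{strata}
Let $\calC$ be a set of subgroups of a group $N$, closed under conjugation and finite intersections, and let $\calG$ be the family it generates. Suppose that there is a conjugation invariant function $\nu\colon\calC\to\mathbb N$ with $\nu(V')<\nu(V)$ whenever $V\lneq V'$. For $V\in\calC$ put
\[
\calC_{>V}=\{V'\in\calC: V\lneq V'\},\qquad WV=N_N(V)/V,\qquad \delta(V)=\delta_{WV}(\calC_{>V}).
\]
Then $\sup_V\delta(V)\leq\cd_\calG(N)\leq\sup_V\delta(V)+1$. If $\nu$ is bounded, then $\cd_\calG(N)=\sup_V\delta(V)$.
\end{lemma}

\begin{proof}
The simplicial set of all tuples in $\coprod_{V\in\calC}N/V$ realizes to a model $E$ for $E_\calG N$ with isotropy in $\calC$. Let $E_k$ be the subcomplex of points whose isotropy group $V$ has $\nu(V)\leq k$, and put $E^{>V}=\bigcup_{V'\in\calC_{>V}}E^{V'}$. The Bredon cochain complex of $(E_k,E_{k-1})$ with coefficients in $F$ is
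\[
\prod_{(V),\ \nu(V)=k}\mathrm{Hom}_{\Z WV}\bigl(C_*(E^V,E^{>V}),F(N/V)\bigr),
\]
a product over conjugacy classes. The group $WV$ acts freely on the cells of $E^V\setminus E^{>V}$, and $E^V$ is contractible. By Lemma \ref{fibers}(4), the factor indexed by $V$ therefore has cohomology $H^*_{WV}(C\calC_{>V},\calC_{>V};F(N/V))$. So the cohomology of each $E_k$ vanishes above degree $\sup\delta(V)$, and the upper bounds follow from the Milnor sequence. For the lower bound, take $F$ concentrated at one conjugacy class.
\end{proof}

\section{Conical groups}\label{sec-conical}

From now on $G$ is a conical group acting on $(X,\sigma)$, and $\Gamma$ is a subgroup of $G$. The bicombing extends to the completion of $X$, so we assume that $X$ is complete. Fix $x_0\in X$ and $\rho>0$ such that the open balls of radius $\rho$ about the points $gx_0$ cover $X$. Then
\[
B_\Gamma(s)=\sup_{x\in X}\ \#\{g\in\Gamma: d(x,gx)\leq s\}
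\]
is finite for every $s\geq0$.

\subsection{Barycenters}
The next lemma is known \cite{EH99, Na13, De16}. We recall the short proof.

\begin{lemma}\label{bary}
For each $k\geq1$ there is a symmetric $G$-equivariant map $\beta\colon X^k\to X$ with $\beta(x,\dots,x)=x$ and
\[
d\bigl(\beta(x_1,\dots,x_k),\beta(x'_1,\dots,x'_k)\bigr)\leq\frac1k\sum_i d(x_i,x'_i).
\]
\end{lemma}

\begin{proof}
For $k=2$, iterate the map $(x,y)\mapsto(\sigma_{xy}(\frac12),\sigma_{yx}(\frac12))$. For $k\geq3$, iterate the map which replaces each entry by the barycenter of the other $k-1$ entries. Each step moves the entries by at most the diameter of the tuple, and at least halves this diameter. So all entries converge to one point, which we call $\beta$. No step increases $\sum d(x_i,x_i')$.
\end{proof}

A finite subgroup of $G$ fixes the barycenter of any of its orbits, so it has order at most $B_G(0)$. Its fixed set is contractible along $\sigma$. The \emph{carrier} of a subset of a CW-complex is the smallest subcomplex containing it.

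\begin{lemma}\label{position}
The number $n=\gdfin(G)$ is finite. If $Y$ is an $n$-dimensional model for $\efin G$, there are a $G$-map $\pi\colon X\to Y$ and a constant $R$ such that $d(x,x')\leq R$ whenever the carriers of $\pi(x)$ and $\pi(x')$ meet.
\end{lemma}

\begin{proof}
The nerve $K$ of the cover by the balls about the points $gx_0$, indexed by $g\in G$, is locally finite and finite dimensional. After subdivision it is a proper $G$-CW-complex. Normalizing the functions $\max\{0,\rho-d(x,gx_0)\}$ gives a $G$-map $X\to K$. Since finite subgroups have contractible fixed sets in $X$, there is also a $G$-map $\efin G\to X$. Hence $n<\infty$ by Lemma \ref{basic}.

Let $\pi$ be the composite $X\to K\to Y$. It sends the ball about $x_0$ into a finite subcomplex $Y_0$. Only finitely many $g$ satisfy $gY_0\cap Y_0\neq\emptyset$, and this gives $R$.
\end{proof}

We fix $n$, $Y$, $\pi$ and $R$ for the rest of the paper. They do not depend on $\Gamma$.

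\subsection{Virtually abelian subgroups}
Let $|g|=\lim_j d(x,g^jx)/j$ denote the stable length of $g$.

\begin{lemma}\label{discrete}
If $g\in G$ has infinite order, then $|g|\geq1/B_G(1)$.
\end{lemma}

\begin{proof}
The point $x_j=\beta(x,gx,\dots,g^{j-1}x)$ satisfies $d(x_j,gx_j)\leq d(x,g^jx)/j$. If $|g|<1/B_G(1)$, then for large $j$ the distinct elements $1,g,\dots,g^{B_G(1)}$ all move $x_j$ by at most $1$, which is impossible.
\end{proof}

Let $A\cong\Z^r$ be a subgroup of $\Gamma$, with $r\geq1$. Let $\calC=\calC[A]$ be the set of subgroups of $\Gamma$ commensurable with $A$. Let $N=N[A]$ be the commensurator of $A$ in $\Gamma$, which contains every member of $\calC$. Conjugation defines a homomorphism $\Delta\colon N\to\GL(A\otimes\Q)$. By Minkowski's theorem, there is a bound $h=h(r)$ on the orders of the finite subgroups of $\GL_r(\Q)$.

\begin{lemma}\label{structure}
With this notation:
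\begin{enumerate}
\item A subgroup of $\Delta(N)$ which preserves a lattice is finite.
\item For each $V\in\calC$, the indices $[V':V]$ with $V'\in\calC_{>V}$ are bounded. Moreover $\calC$ admits a function $\nu$ as in Lemma \ref{strata}.
\item Let $V\in\calC$, and let $\Psi\leq\GL(A\otimes\Q)$ be finite. There is a finite index subgroup $A'\leq A\cap V$ which is normalized by every $g\in\Delta^{-1}(\Psi)$ lying in $N_\Gamma(V)$ or in a member of $\calC_{>V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stable length extends from $A$ to a seminorm on $A\otimes\R$. It is a norm by Lemma \ref{discrete}, because every line through the origin passes arbitrarily close to nonzero points of $A$. The group $\Delta(N)$ preserves this norm. This gives (1), and shows that $\Delta(N)$ preserves volume.

For $V\in\calC$, the group $\Delta(V)$ is finite. The group $V^+=V\cap\ker\Delta$ is finitely generated, so it centralizes a finite index subgroup of $A\cap V$. By transfer, the formula
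\[
\tau(v)=v^k\otimes\tfrac1k\qquad(k\geq1,\ v^k\in A)
\]
defines a homomorphism $\tau\colon V^+\to A\otimes\Q$ with finite kernel $V_0$. It preserves stable length. So the covolume of the lattice $\tau(V^+)$ has a positive lower bound independent of $V$, by Lemma \ref{discrete}. Hence
\[
\iota(V)=\frac{\#V_0\cdot\#\Delta(V)}{\covol\tau(V^+)}
\]
is bounded above by a constant $\iota_0$. It is invariant under conjugation by $N$, and $\iota(V')/\iota(V)=[V':V]$ for $V\leq V'$. This proves (2), with $\nu(V)=\lfloor\log_2(\iota_0/\iota(V))\rfloor$.

For (3), let $k$ bound the index of $A\cap V$ in every member of $\calC$ containing $V$. If $g$ is as in the statement and $a\in A\cap V$, then $gag^{-1}$ lies in such a member. So $ga^{k!}g^{-1}$ lies in $A$, and therefore equals $\Delta(g)(a^{k!})$. Any $\Psi$-invariant lattice $A'$ consisting of $k!$-th powers of elements of $A\cap V$ will do.
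\end{proof}

\section{Push-out constructions and the reduction to normalizers}\label{sec-push-out}

Let $\calG[A]$ be the family of subgroups of $N[A]$ generated by $\calC[A]$. It contains every finite subgroup $L\leq N[A]$, because $L$ normalizes the intersection of the $L$-conjugates of $A$.

\begin{proposition}\label{pushout}
Let $r\geq1$. Suppose that $\gd_{\calF_{r-1}}(\Gamma)\leq e$, and that $\gd_{\calG[A]}(N[A])\leq m$ for every subgroup $A\cong\Z^r$ of $\Gamma$. Then $\gd_{\calF_r}(\Gamma)\leq e+m+1$. If $r=1$, then $\gdvc(\Gamma)\leq\max\{e+1,m\}$.
\end{proposition}

\begin{proof}
Write $\calF=\calF_{r-1}$. By \cite[Theorem 2.3]{LW12} there is a homotopy $\Gamma$-push-out
\[
\xymatrix{\coprod_{A}\Gamma\times_{N[A]}E_{\calF}N[A] \ar[d] \ar[r] & E_{\calF}\Gamma\ar[d]\\
\coprod_{A}\Gamma\times_{N[A]}E_{\calF\cup\calG[A]}N[A]\ar[r] & E_{\calF_r}\Gamma,}
\]
where $A$ runs over the subgroups isomorphic to $\Z^r$, up to commensurability and conjugacy. If $r=1$, the family in the lower left corner is $\calG[A]$, and the last statement follows. In general $E_{\calF\cup\calG[A]}$ is the homotopy push-out of $E_\calF\leftarrow E_{\calF\cap\calG[A]}\to E_{\calG[A]}$. The middle space has a model of dimension at most $m+e$, by Lemma \ref{basic}(1) and (4).
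\end{proof}

The commensurator $N[A]$ need not be a union of normalizers. Its dimension is nevertheless controlled by them.

\begin{proposition}\label{reduction}
Suppose that $\gdfin(N_\Gamma(A')/A')\leq m$ for every subgroup $A'\cong\Z^r$ of $\Gamma$. Then for every subgroup $A\cong\Z^r$ and every $V\in\calC[A]$ we have $\delta(V)\leq m+\log_2h+1$. Consequently
\[
\cd_{\calG[A]}(N[A])\leq m+\log_2h+2.
\]
\end{proposition}

\begin{proof}
The last statement follows from the first by Lemmas \ref{strata} and \ref{structure}(2). Put $P=\calC_{>V}$ and $W=N_\Gamma(V)/V$, noting that $N_\Gamma(V)\leq N[A]$.

We first check that $\delta(V)<\infty$. Choose a characteristic finite index subgroup $A_0$ of $V$ contained in $A$. The $V$-fixed set in a model for $\efin(N_\Gamma(A_0)/A_0)$ is a model for $\efin W$, so $\gdfin(W)\leq m$. The poset $P$ is finite dimensional by Lemma \ref{structure}(2). If $L=V_1/V$ is a nontrivial finite subgroup of $W$, then the inequalities $V'\leq V'V_1\geq V_1$ contract $P^L$. So Lemma \ref{delta}(1) applies.

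By Lemmas \ref{delta}(2) and \ref{fibers}(3), it now suffices to show that $H^j_W(P;M)=0$ when $M$ is free and $j>m+\log_2h$. Let $\calH$ be the $W$-poset of the finite groups $\Delta(V')$ with $V'\in P$. Its dimension is at most $\log_2h$. For $\Phi\in\calH$, put
\[
P_\Phi=\{V'\in P:\Delta(V')\leq\Phi\}.
\]
Let $U\subseteq\calH\times P$ have fiber $P_{\Phi_0}$ over the simplex $s=(\Phi_0<\dots<\Phi_p)$. The fibers of $U$ over the simplices of $P$ are cones, so $U$ and $P$ have the same Borel cohomology. By Lemma \ref{fibers}(2), it remains to prove that $H^q_{W_s}(P_{\Phi_0};M)=0$ for $q>m$.

Let $N_s\leq N_\Gamma(V)$ be the preimage of the stabilizer $W_s$. The group $\Delta(N_s)$ normalizes $\Phi_0$, and is finite because it preserves $A_0$. Apply Lemma \ref{structure}(3) to the finite group $\Psi=\Phi_0\Delta(N_s)$. We obtain $A'\leq V$ normalized by $N_s$ and by all members of $P_{\Phi_0}$. Let $E$ be a model for $\efin(N_\Gamma(A')/A')$ of dimension at most $m$, and put
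\[
Z=\bigcup_{V'\in P_{\Phi_0}}E^{V'}.
\]
The group $W_s$ acts properly on $Z$. If a cell of $Z$ has stabilizer $V_1$ in $N_\Gamma(A')$, then $V_1\cap\Delta^{-1}(\Phi_0)$ is the largest member of $P_{\Phi_0}$ fixing it. So Lemma \ref{fibers}(4) and (3) give the required vanishing.
\end{proof}

\section{Periodic flats}\label{sec-flats}

In this section and the next we fix a subgroup $A\cong\Z^r$ of $\Gamma$, with $r\geq1$, and identify it with the standard lattice in $\R^r$. Put
\[
H=C_\Gamma(A),\qquad Q=H/A.
\]
Let $\calV$ be the poset of preimages in $H$ of the finite subgroups of $Q$. By Lemma \ref{structure}(2), the indices $[V:A]$ with $V\in\calV$ are bounded. So the homomorphisms $\tau\colon V\to\R^r$ all take values in one lattice $D=\frac1k\Z^r$. They are compatible with inclusions, and satisfy $\tau(gvg^{-1})=\tau(v)$ for $g\in H$.

\subsection{The space of flats}
There is a Lipschitz map $c_0\colon\R^r\to X$ with $c_0(t+a)=a\,c_0(t)$ for $a\in A$: start from an orbit map on $\Z^r$, and interpolate along $\sigma$ in one coordinate at a time. Let $L$ be a Lipschitz constant for $c_0$. Let $\Lambda$ be the space of all $L$-Lipschitz maps $c\colon\R^r\to X$ with $c(t+a)=a\,c(t)$, with the supremum metric. The group $H$ acts on $\Lambda$ by postcomposition. For $V\in\calV$, put
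\[
\Lambda_V=\{c\in\Lambda: v\,c(t)=c(t+\tau(v))\text{ for all }v\in V,\ t\in\R^r\}.
\]
The assignment $V\mapsto\Lambda_V$ is order reversing and $H$-equivariant.

\begin{lemma}\label{contractible}
Each $\Lambda_V$ is contractible.
\end{lemma}

\begin{proof}
The point $v^{-1}c_0(t+\tau(v))$ depends only on $t$ and on the class of $v$ in $V/A$. Taking the barycenter over all classes gives an element of $\Lambda_V$. Now contract to this element by applying $\sigma$ pointwise.
\end{proof}

The following bound depends on $A$. It is needed only so that we can apply Lemma \ref{delta}.

\begin{lemma}\label{apriori}
We have $\cdfin(Q)<\infty$.
\end{lemma}

\begin{proof}
The group $\R^r$ acts on $\Lambda$ by translating the variable, and $Q$ acts on the quotient $\overline\Lambda$. For $g\in G$, put
\[
w_g(c,t)=\max\{0,\rho-d(c(t),gx_0)\},\qquad m_g(c)=\int_{\R^r}w_g(c,t)\,dt.
\]
By properness, $w_g(c,-)$ has compact support, locally uniformly in $c$. So $m_g$ is a continuous function on $\overline\Lambda$. It depends only on the coset $Ag$, and the sets $\{m_g>0\}$ cover $\overline\Lambda$. Over $\{m_g>0\}$, the center of mass of $w_g(c,-)$ trivializes the action of $\R^r$. Thus $\Lambda\to\overline\Lambda$ is a principal $\R^r$-bundle.

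It follows that a map from a sphere to the image of $\Lambda_V$ lifts to $\Lambda_V$, and hence is null-homotopic in this image. By induction over skeleta, we obtain a $Q$-map $\efin Q\to\overline\Lambda$ sending each cell with isotropy $V/A$ into the image of $\Lambda_V$.

If $m_g(c)>0$, then some point of $Agx_0$ lies within $\rho$ of $c([0,1]^r)$. So the functions $m_g$ form a locally finite collection indexed by $A\backslash G$, and at most $B_G(2\rho+L\sqrt r)$ of them are nonzero at any point. After normalization, they define a $Q$-map from $\overline\Lambda$ to a finite dimensional skeleton of the simplex on $A\backslash G$. The action of $Q$ on this complex is free on vertices, hence proper. We conclude by Lemma \ref{basic}(5).
\end{proof}

\subsection{Straightening}
Let $\Omega$ be the space of all maps $u\colon D\to X$ with $u(t+a)=a\,u(t)$. It is complete in the supremum metric.

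\begin{proposition}\label{straight}
There is a continuous $H$-map $\Lambda\to\Omega$, $c\mapsto\hat c$, such that for all $t\in D$:
\begin{enumerate}
\item $v\,\hat c(t)=\hat c(t+\tau(v))$ whenever $c\in\Lambda_V$ and $v\in V$;
\item $d(\hat c(t),\hat c'(t))\leq d(\hat c(0),\hat c'(0))+1$ for all $c,c'\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in\Omega$, let $Tu(t)$ be the barycenter of the values of $u$ at the $2r$ neighbors $t\pm e_i/k$ of $t$. The map $T\colon\Omega\to\Omega$ is $1$-Lipschitz. For a real function $f$ on $D$, let $\mathsf Pf(t)$ be the mean of $f$ over the same neighbors.

Fix $0<\lambda<1$. By the contraction principle, for each $c\in\Lambda$ there is a unique $\hat c\in\Omega$ with
\[
\hat c(t)=\sigma_{c(t),\,T\hat c(t)}(\lambda)\qquad\text{for all }t\in D.
\]
The map $c\mapsto\hat c$ is $1$-Lipschitz, since $d(\hat c,\hat c')\leq(1-\lambda)d(c,c')+\lambda d(\hat c,\hat c')$. By uniqueness it commutes with $H$ and with translations by $D$. This gives (1).

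We next show that $\hat c$ is almost fixed by $T$. Fix $t\in D$, and put $f_0=d(c(-),c(t))$ and $f=d(\hat c(-),c(t))$. The conical inequality and Lemma \ref{bary} give $f\leq(1-\lambda)f_0+\lambda\mathsf Pf$. As $f$ grows at most linearly, iteration yields
\[
f\leq(1-\lambda)\sum_{j\geq0}\lambda^j\,\mathsf P^jf_0.
\]
After $j$ steps, the simple random walk on $D$ has expected displacement at most $\sqrt j$. So $\mathsf P^jf_0(t)\leq L\sqrt j$, and Jensen's inequality gives $d(\hat c(t),c(t))\leq L\sqrt{\lambda/(1-\lambda)}$. Since $\sigma$ consists of constant speed geodesics,
\[
d(\hat c(t),T\hat c(t))=\frac{1-\lambda}{\lambda}\,d(\hat c(t),c(t))\leq L\sqrt{\frac{1-\lambda}{\lambda}}=:\eta.
\]

Now let $c,c'\in\Lambda$. The function $\phi(t)=d(\hat c(t),\hat c'(t))$ is defined on the finite connected graph $D/A$, and satisfies $\phi\leq\mathsf P\phi+2\eta$. So the nonnegative function $\psi=\max\phi-\phi$ satisfies $\mathsf P\psi\leq\psi+2\eta$. In particular
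\[
\psi(t')\leq 2r\,(\psi(t)+2\eta)
\]
for every neighbor $t'$ of $t$. Since $\psi$ vanishes somewhere, $\psi\leq C\eta$ for a constant $C$ depending only on $r$ and $k$. Choosing $\lambda$ so close to $1$ that $C\eta\leq1$ gives (2).
\end{proof}

The parameter $\lambda$ depends on $A$, but the estimate (2) does not. This is the source of the uniformity in what follows.

\subsection{Commutators}
For $V\in\calV$, let $Y_V\subseteq Y$ be the carrier of the set $\{\pi(\hat c(0)): c\in\Lambda_V\}$. For a cell $y$ of $Y$, put
\[
\calN_y=\{V\in\calV: y\subseteq Y_V\}.
\]
Let $b=B_\Gamma(4R+4)$. Define $A_y$ to be the subgroup generated by $A$ and by the powers $v^{b!}$, where $v$ ranges over the elements of all the groups in $\calN_y$.

\begin{proposition}\label{commute}
The group $A_y$ belongs to $\calV$. For every $V\in\calN_y$, it centralizes $V$ and satisfies $[VA_y:A_y]\leq b\,(b!)^r$.
\end{proposition}

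\begin{proof}
Let $V,V'\in\calN_y$. Choose $c\in\Lambda_V$ and $c'\in\Lambda_{V'}$ such that $y$ lies in the carriers of both $\pi(\hat c(0))$ and $\pi(\hat c'(0))$. Write $u=\hat c$ and $u'=\hat c'$. By Lemma \ref{position} and Proposition \ref{straight}(2), we have $d(u,u')\leq R+1$. Since $u'$ is $V'$-equivariant,
\[
d\bigl(v'u(t),\,u(t+\tau(v'))\bigr)\leq2R+2\qquad(v'\in V',\ t\in D).
\]
Hence, for $v\in V$, both $vv'u(0)$ and $v'vu(0)$ lie within $2R+2$ of $u(\tau(v)+\tau(v'))$. The commutator $v^{-1}v'^{-1}vv'$ therefore moves $u(0)$ by at most $4R+4$, so it takes at most $b$ values. Thus the centralizer of $v'$ in $V$ has index at most $b$, and $v^{b!}$ commutes with $v'$.

This shows that $A_y$ is abelian and centralizes every member of $\calN_y$. So $A_y/A$ is an abelian torsion group. It is finite, because the finite subgroups of $Q$ have bounded order. Finally, the kernel of $\tau$ on $V$ fixes $u(0)$, so it has order at most $b$, while $\tau(V\cap A_y)$ contains $b!\,\tau(V)$. This gives the bound on $[V:V\cap A_y]=[VA_y:A_y]$.
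\end{proof}

\section{Bredon cohomology computation}\label{sec-Bredon}

We keep the notation of Section \ref{sec-flats}, and put $\mu=\log_2\bigl(b\,(b!)^r\bigr)$. This number depends on $\Gamma$ and $r$, but not on $A$.

\begin{proposition}\label{centralizer}
We have $\cdfin(C_\Gamma(A)/A)\leq n+\mu+1-r$.
\end{proposition}

\begin{proof}
Fix $V\in\calV$, and put $P=\calV_{>V}$ and $W=N_H(V)/V$. The finite subgroups of $Q$ have bounded order. So by Lemma \ref{strata} it suffices to prove that $\delta_W(P)\leq n+\mu+1-r$. By the same lemma and Lemma \ref{apriori}, we know that $\delta_W(P)<\infty$.

Let $V_0$ be the kernel of $\tau$ on $V$, and put $\widetilde W=N_H(V)/V_0$. This is a central extension of $W$ by $V/V_0\cong\Z^r$. It acts properly on the contractible complex $Y^{V_0}$, so its cohomology with free coefficients vanishes above degree $n$. By Lemma \ref{delta}(2) and (4), the proposition reduces to the following.

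\vskip 10pt

\noindent{\bf Claim:} If $M$ is a free $\Z\widetilde W$-module, then $H^j_{\widetilde W}(P;M)=0$ for $j>n+\mu$.

\vskip 10pt

For a cell $y$ of $Y^{V_0}$, put
\[
P_y=\{V''\in P: V''\leq V'A_y\text{ for some }V'\in\calN_y\}.
\]
If $y'$ lies in the carrier of $y$, then $\calN_y\subseteq\calN_{y'}$ and $A_y\leq A_{y'}$, so $P_y\subseteq P_{y'}$. Thus there is a $\widetilde W$-invariant subcomplex $U\subseteq Y^{V_0}\times P$ with fibers $P_y$.

By Proposition \ref{commute}, the rule $V''\mapsto V''A_y$ is an order preserving, increasing, idempotent map of $P_y$. It commutes with the finite group $\widetilde W_y$. So $P_y$ is $\widetilde W_y$-homotopy equivalent to its image. Every group in the image contains $A_y$ with index at most $2^\mu$, so the image has dimension at most $\mu$. Lemma \ref{fibers}(3) and (2) now give
\begin{equation}\label{vanishing}
H^j_{\widetilde W}(U;M)=0\qquad\text{for }j>n+\mu.
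\end{equation}

It remains to show that the projection $U\to P$ is injective on Borel cohomology. Write $\Sing$ for the geometric realization of the singular complex. The group $V_0$ acts trivially on $\Lambda_V$, so $\widetilde W$ acts on $\Sing\Lambda_V$. Let $U'\subseteq P\times\Sing\Lambda_V$ have fiber $\Sing\Lambda_{V_j}$ over the simplex $V_1<\dots<V_j$. By Lemmas \ref{contractible} and \ref{fibers}(1), the projection $U'\to P$ induces isomorphisms on Borel cohomology.

A point of $U'$ determines a point $p$ in an open simplex $V_1<\dots<V_j$, together with a flat $c\in\Lambda_{V_j}$. The open cell $y$ containing $\pi(\hat c(0))$ lies in $Y^{V_0}$ and in $Y_{V_j}$. So $V_j\in\calN_y$, and the whole simplex lies in $P_y$. Therefore $(p,c)\mapsto(\pi(\hat c(0)),p)$ defines a $\widetilde W$-map $U'\to U$ over $P$. Hence $H^*_{\widetilde W}(P;M)\to H^*_{\widetilde W}(U;M)$ is injective, and the Claim follows from \eqref{vanishing}.
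\end{proof}

\begin{corollary}\label{normalizer}
For every subgroup $A\cong\Z^r$ of $\Gamma$, we have
\[
\gdfin(N_\Gamma(A)/A)\leq h\cdot\max\{3,n+\mu\}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{structure}(1), the centralizer of $A$ has index at most $h$ in its normalizer. Now apply Proposition \ref{centralizer} and Lemma \ref{basic}(2) and (3).
\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{main}]
\noindent{\bf Statements (1) and (2).} We argue by induction on $r$. The case $r=0$ follows from Lemma \ref{position}. Let $r\geq1$. By Corollary \ref{normalizer} and Proposition \ref{reduction}, the numbers $\cd_{\calG[A]}(N[A])$ are bounded as $A$ ranges over the subgroups of $\Gamma$ isomorphic to $\Z^r$. By Lemma \ref{basic}(2), so are the numbers $\gd_{\calG[A]}(N[A])$. Proposition \ref{pushout} completes the induction.

\vskip 5pt

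\noindent{\bf Statement (3).} Every subgroup $\Z^s\leq G$ has $s\leq n$. Given an abelian subgroup $K\leq G$, choose a free abelian subgroup $A\leq K$ of largest rank. Every finitely generated group between $A$ and $K$ contains $A$ with finite index. This index is bounded, by Lemma \ref{structure}(2) if $A\neq1$ and by $B_G(0)$ if $A=1$. So $K$ is finitely generated. The family of all virtually abelian subgroups is therefore $\calF_n$, and (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\noindent{\bf Statement (1).} Let $S$ be the set of nontrivial elements of $G$ which move $x_0$ by at most $4R+4+2\rho$. If $\Gamma$ contains no conjugate of an element of $S$, then $b=B_\Gamma(4R+4)=1$. In particular $\mu=0$ and $\Gamma$ is torsion-free. If $n=0$, then $\Gamma$ is trivial. If $n=1$, then $\Gamma$ is a countable free group, and $\gdvc(\Gamma)\leq2$ by \cite{JL06}. So assume that $n\geq2$.

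Let $A\leq\Gamma$ be infinite cyclic, and let $V\in\calC=\calC[A]$. All members of $\calC$ are infinite cyclic. Hence $\calC_{>V}$ is the poset of nontrivial finite subgroups of $Q=C_\Gamma(V)/V$. Lemma \ref{strata} and Proposition \ref{centralizer}, with $V$ in place of $A$, give
\[
\delta_Q(\calC_{>V})\leq\cdfin(Q)\leq n.
\]
The group $Q$ has index at most $2$ in $N_\Gamma(V)/V$, and $\delta(V)<\infty$ by Proposition \ref{reduction} and Corollary \ref{normalizer}. So $\delta(V)\leq n$ by Lemma \ref{delta}(3). By Lemmas \ref{strata} and \ref{basic}(2), we get $\gd_{\calG[A]}(N[A])\leq n+1$. Proposition \ref{pushout} now gives $\gdvc(\Gamma)\leq n+1$.

\vskip 5pt

\noindent{\bf Statement (2).} By residual finiteness, $G$ has a normal subgroup of finite index which misses $S$, and such a subgroup is torsion-free. Among the torsion-free subgroups of finite index, choose $G_0$ with $\gd(G_0)$ least. This group is conical and residually finite. So (1), applied to $G_0$, yields a finite index subgroup $\Gamma\leq G_0$ with $\gdvc(\Gamma)\leq\gd(G_0)+1$. By minimality, $\gd(G_0)=\gd(\Gamma)$.
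\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
An injective metric space has a conical bicombing which is equivariant under all its isometries \cite[Proposition 3.8]{La13}. Every hierarchically hyperbolic group acts properly and coboundedly on an injective metric space \cite{HHP23}, and so does every Helly group \cite{CCGHO}. Garside groups and Artin groups of type FC are Helly \cite{HO21}. In a $\mathrm{CAT}(0)$ space or a Busemann space, the unique geodesics form an equivariant conical bicombing.
\end{proof}

\end{document}
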